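\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\I}{\mathbb I}

\begin{document}

\title{General Adiabatic Evolution: the Gap Condition Alone,\\ Optimal Growth and Optimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the adiabatic limit of linear evolution equations in a Banach space, when the spectrum of the generator contains finitely many isolated compact subsets. For a well-posed equation with analytic generator, we show that this gap condition suffices. The evolution follows projectors close to the spectral ones, up to an error which is exponentially small on the scale set by the spectrum. Neither finite multiplicities nor a contraction property are needed.

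We also determine the optimal growth caused by an eigennilpotent of index $d$, including the constant in the exponent. Finally, when the rest of the generator has a contraction property, we find the exact regularity under which Joye's general adiabatic theorem holds. It is valid in the Denjoy--Carleman class defined by $(M_q)$ if and only if $M_q^{1/q}=o(q^{d/(d-1)})$. For arbitrary isolated spectral sets, analyticity is necessary.
\end{abstract}

\section{Introduction}

Slowly driven systems, whether conservative or not, lead to singularly perturbed equations
\begin{equation}\label{evol}
i\eps\partial_tU(t,s)=H(t)U(t,s),\qquad U(s,s)=\I,\qquad 0\le s\le t\le1,
\end{equation}
in a Banach space $\cB$. If $H(t)$ is self-adjoint, a gap in its spectrum suppresses the transitions between spectral subspaces as $\eps\to0^+$ \cite{k0}. For analytic $H$, they become exponentially small after a slight change of the projectors \cite{jp,n}. In general, $U$ is not bounded uniformly in $\eps$, and it may amplify very small couplings. Most adiabatic theorems for non self-adjoint generators rule this out. They deal with a least dissipative eigenvalue \cite{nr}, with contraction semigroups \cite{as,afgg}, or with arbitrary compact spectral subsets under a stability condition that makes $U$ uniformly bounded \cite{sch}.

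The closest earlier result is due to Joye \cite{j}. It allows $U$ to grow, and rests on three assumptions. The generator is analytic in time. The distinguished part of its spectrum consists of separated eigenvalues $\lambda_1(t),\dots,\lambda_n(t)$ of constant finite algebraic multiplicities. The rest of $H(t)$ generates a semigroup of norm at most $e^{\tau\omega_0(t)}$ at time $\tau$. Joye constructs an evolution $V$ which exactly intertwines certain projectors close to the spectral ones. With $\omega=\max(\omega_0,\Im\lambda_1,\dots,\Im\lambda_n)$, he proves
\begin{equation}\label{joye}
U(t,s)=V(t,s)+O\big(e^{-\kappa/\eps}e^{\int_s^t\omega/\eps}\big),\qquad
V(t,s)=O\big(e^{C/\eps^\beta}e^{\int_s^t\omega/\eps}\big),
\end{equation}
for some $\kappa>0$ and some $\beta<1$. The factor $e^{C/\eps^\beta}$ comes from the eigennilpotents.

We determine how much of these assumptions is needed. Here is an informal account of the results, which are stated in Section \ref{mt}.

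First, for analytic generators, the gap condition is enough. The eigenvalues may be replaced by arbitrary isolated compact subsets of the spectrum, and the contraction property by Kato's stability condition, the standard hypothesis for the existence of $U$. The transitions between suitable projectors are then $O(e^{-\kappa/\eps}e^{\int\omega/\eps})$, where $\omega(t)$ need only bound the imaginary part of the \emph{spectrum} of $H(t)$. The distinction matters. For Zabczyk's operator $H=\bigoplus_{m\ge1}(m+iJ_m)$, with $J_m$ the nilpotent Jordan block of size $m$, the spectrum is real but $\|e^{-i\tau H}\|=e^\tau$ \cite{z}. If the rest of the generator is of this kind, the error term in \eqref{joye} can be exponentially large. We show that the transitions are nevertheless exponentially small whenever the spectrum is real.

Second, an eigennilpotent of index $d$ produces the growth $\exp(\eps^{-(d-1)/d}\int\nu)$. The rate $\nu(t)$ is read off from an explicit operator on the eigenspace, and it is optimal for every generator at every time. The exponent $(d-1)/d$ is announced without proof in \cite[Section 4]{j}, for analytic matrices whose Jordan structure does not degenerate at the end points. For a single Jordan block with a dominant mode, the rate $\nu$ appears in the work of H\"oller, Read and Harris \cite{hrh}. Here the dimension may be infinite and the Jordan structure may vary freely.

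Third, under the contraction assumption, we find the regularity that is required. If the resolvent has poles of order at most $d$ in the distinguished sets, the adiabatic theorem holds in the Gevrey class of order $\theta$ if and only if $\theta<d/(d-1)$. Eigenvalues may also cross inside these sets, with multiplicity at most $d$. We obtain the corresponding criterion for Denjoy--Carleman classes. When it is violated, there are generators whose evolution follows no projectors near the spectral ones. If transitions are only required to be small compared with the size of $U$, the threshold is set by the second largest order instead of the largest.

Several of our tools are classical. We use the iterative scheme of Joye and Pfister \cite{jp}, and compare $U$ with $V$ as in \cite{j}. Superadiabatic projectors for Gevrey generators go back to Nenciu \cite{n}. The weighted norms of Section \ref{ng} are a coordinate free form of the shearing transformations \cite{w}. The number $d/(d-1)$ is Bronshtein's index for weakly hyperbolic equations \cite{br}, and the use of absolutely continuous roots in energy estimates comes from that subject \cite{cjs}. The idea that smooth orbits of a semigroup obey better bounds than the semigroup itself is found in \cite{sl,ww}, under resolvent bounds in a half-plane. Our main new step, in Section \ref{gap}, is a maximum principle for solutions with about $1/\eps$ controlled derivatives, which requires no such bounds.

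The paper is arranged as follows. A solvable model ends the Introduction. Sections \ref{pe} to \ref{is} contain preliminary estimates, the study of bounded generators and the iterative scheme. Section \ref{ap} proves the growth bounds and the sufficiency of the regularity conditions. Section \ref{gap} removes the contraction assumption, and Section \ref{opt} proves necessity.

\subsection{About the effect of a non-analytic coupling}\label{model}

Let $d\ge2$ and $\cH=\mathbb C^d$. Define $J=J_d$ and $L=L_d$ by $Je_1=0$, $Je_{k+1}=e_k$, $Le_1=e_d$ and $Le_{k+1}=0$. Set $\delta=\eps^{1/d}$ and $h=\eps/\delta$. The matrix $\mathrm{diag}(1,\delta,\dots,\delta^{d-1})$ conjugates $J+\eps L$ to $\delta$ times a cyclic permutation. Hence there is a unit vector $v$ such that, for $\eps\le1$,
\begin{equation}\label{JL}
(J+\eps L)v=\delta v,\qquad \|e^{\tau(J+\eps L)}\|\le\eps^{-1}e^{|\tau|\delta}\quad(\tau\in\mathbb R).
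\end{equation}
Let $\phi_1,\phi_2$ be real polynomials vanishing at $0$, with $\phi_1-\phi_2=t(1-t)$, and let $f$ be a smooth function. On $\cH\oplus\cH$ we set $S=e^{-\phi_1L}\oplus e^{-\phi_2L}$ and
\begin{equation}\label{Hmodel}
H(t)=S(t)\begin{pmatrix}1+i\phi_1'(t)J&0\\ if(t)&i\phi_2'(t)J\end{pmatrix}S(t)^{-1}.
\end{equation}
The spectrum is $\{0,1\}$, and $S^{\pm1}$ is a polynomial because $L^2=0$. If $i\eps u'=Hu$, then $(z_1,z_2)=S^{-1}u$ solves
\begin{equation}\label{zmodel}
\eps z_1'=\big(-i+\phi_1'(J+\eps L)\big)z_1,\qquad \eps z_2'=\phi_2'(J+\eps L)z_2+fz_1 .
\end{equation}
The initial condition $(v,0)$ gives
\begin{equation}\label{amp}
z_2(1)=\eps^{-1}e^{\phi_2(1)/h}I_\eps(f)\,v,\qquad I_\eps(f)=\int_0^1e^{t(1-t)/h}e^{-it/\eps}f(t)\,dt .
\end{equation}
Thus the component of $f$ of frequency $1/\eps$ near $t=1/2$ is amplified by $e^{1/(4h)}$. For $f$ of Gevrey order $\theta$, this component may be as large as $e^{-c/\eps^{1/\theta}}$. The two exponents balance at $\theta=d/(d-1)$. Section \ref{opt} turns this observation into a proof.

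\section{Main Results}\label{mt}

Throughout, $\eps$ is small enough, and estimates are uniform in $\eps$ and $0\le s\le t\le1$.

\medskip\noindent
{\bf H1:} The operators $H(t)$, $t\in[0,1]$, are closed and have a common dense domain $\cD\subset\cB$, which we equip with the graph norm of $H(0)$. The map $t\mapsto H(t)\in\cL(\cD,\cB)$ is $C^\infty$.

\medskip\noindent
{\bf H2:} The spectrum of $H(t)$ is a disjoint union $\sigma_0(t)\cup\sigma_1(t)\cup\dots\cup\sigma_n(t)$, $n\ge1$. For $j\ge1$, the set $\sigma_j(t)$ is compact and non-empty. Locally in $t$, it is the part of the spectrum enclosed by a fixed contour $\Gamma_j$ lying in the resolvent set.

\medskip\noindent
{\bf H3:} Each $-iH(t)$ generates a strongly continuous semigroup. There are $C,b$ such that
\[
\|e^{-i\tau_mH(t_m)}\cdots e^{-i\tau_1H(t_1)}\|\le Ce^{b(\tau_1+\dots+\tau_m)}
\]
for all $m$, all $t_1\le\dots\le t_m$ and all $\tau_k\ge0$.

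\medskip
For $j\ge1$, let $P_j(t)$ be the Riesz projector of $\sigma_j(t)$ and $\omega_j(t)=\max\Im\sigma_j(t)$. Let $P_0=\I-\sum_{j\ge1}P_j$, which may vanish. Hypothesis {\bf H3} is Kato's stability condition \cite{k2}. The constant $b$ is arbitrary, so {\bf H3} always holds for bounded generators. The next assumption is used in Theorem \ref{reg} only.

\medskip\noindent
{\bf H4:} There is a continuous function $\omega_0$ such that the part of $-iH(t)$ in $P_0(t)\cB$ generates a semigroup of norm at most $e^{\tau\omega_0(t)}$, $\tau\ge0$.

\medskip
A \emph{weight sequence} is a sequence $M_q=q!\,m_q$ with $1=m_0\le m_1$ and $m_q^2\le m_{q-1}m_{q+1}$. We say that $H$ is \emph{of class $M$} if $\|H^{(q)}(t)\|_{\cL(\cD,\cB)}\le C^{q+1}M_q$ for some $C$ and all $q,t$. We set
\[
\Omega(r)=\sup_{q\ge0}\log(r^q/M_q).
\]
Every smooth $H$ is of some class $M$. The Gevrey class of order $\theta\ge1$ corresponds to $M_q=q!^\theta$, and then $\Omega(r)\sim\theta r^{1/\theta}$. The analytic class is the case $\theta=1$.

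Given such an $M$, Sections \ref{is} and \ref{ap} provide a constant $g>0$, a complete set of $\eps$-dependent projectors $P_k^*(t)=P_k(t)+O(\eps)$, and an evolution $V$ such that
\begin{equation}\label{inter}
V_k(t,s):=V(t,s)P_k^*(s)=P_k^*(t)V(t,s),\qquad k=0,\dots,n.
\end{equation}
They come from the same iteration as in \cite{j}, stopped at an order adapted to $M$. Once a function $\omega$ is chosen, we write $\widehat U(t,s)=e^{-\int_s^t\omega/\eps}U(t,s)$, and likewise $\widehat V$ and $\widehat V_k$.

\begin{thm}\label{main}
Assume {\bf H1}, {\bf H2} and {\bf H3}, with $H$ analytic and $M_q=q!$. Let $\omega$ be any continuous function such that $\sigma(H(t))\subset\{\Im\lambda\le\omega(t)\}$. There exist $\kappa>0$ and a complete set of projectors $Q_k(t)=P_k^*(t)+O(e^{-\kappa/\eps})$, $k=0,\dots,n$, such that for $j\ge1$
\begin{align*}
\widehat U(t,s)Q_j(s)&=\widehat V_j(t,s)+O(e^{-\kappa/\eps}),\\
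Q_j(t)\widehat U(t,s)&=\widehat V_j(t,s)+O(e^{-\kappa/\eps}).
\end{align*}
Consequently, for all $k\ne l$ in $\{0,\dots,n\}$,
\begin{equation}\label{trans}
\|Q_l(t)U(t,s)Q_k(s)\|\le Ce^{-\kappa/\eps}e^{\int_s^t\omega/\eps}.
\end{equation}
\end{thm}

We turn to the size of $V_j$. We say that $\sigma_j$ has \emph{order $d$} if, locally in $t$, we have $p_t(H(t))P_j(t)=0$ for a monic polynomial $p_t$ with smooth coefficients, whose roots lie in $\sigma_j(t)$ and have multiplicity at most $d$. We do not require $d$ to be minimal, and every $\sigma_j$ has order $\infty$ by convention. There are two main examples. One is a finite group of eigenvalues of algebraic multiplicities at most $d$, with arbitrary crossings; then $p_t$ is the characteristic polynomial. The other is a pole of any multiplicity, finite or not:
\begin{equation}\label{pole}
\sigma_j(t)=\{\lambda_j(t)\},\qquad \lambda_j\in C^\infty,\qquad D_j=(H-\lambda_j)P_j,\qquad D_j^d=0 .
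\end{equation}
In the case \eqref{pole} with $d\ge2$, let $E_j=(-iD_j)^{d-1}$. We shall see that the derivative $E_j'(t)$ leaves $\ker(H(t)-\lambda_j(t))$ invariant. We set
\begin{equation}\label{nu}
\nu_j(t)=\max\big\{\Re\mu:\ \mu^d\in\sigma\big(E_j'(t)|_{\ker(H(t)-\lambda_j(t))}\big)\big\}\ge0 .
\end{equation}

\begin{thm}\label{growth}
Assume {\bf H1}, {\bf H2} and {\bf H3}, and let $j\ge1$.

a) For every continuous $\gamma>\omega_j$, we have $\|V_j(t,s)\|\le Ce^{\int_s^t\gamma/\eps}$.

b) If $\sigma_j$ has order $d<\infty$ and $\beta=1-1/d$, then $\|V_j(t,s)\|\le Ce^{C/\eps^\beta}e^{\int_s^t\omega_j/\eps}$.

c) Assume \eqref{pole} with $d\ge2$, and let $\gamma\ge0$ be continuous. If $\gamma>\nu_j$ on $[0,1]$, then
\begin{equation}\label{sharp}
\|V_j(t,s)\|\le C\eps^{-p}\exp\int_s^t\Big(\frac{\Im\lambda_j(u)}{\eps}+\frac{\gamma(u)}{\eps^{\beta}}\Big)du
\end{equation}
with $p=\beta=1-1/d$. Conversely, if \eqref{sharp} holds for some $C$ and $p$, then $\gamma\ge\nu_j$ on $[0,1]$.
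\end{thm}

The regularity conditions are
\[
(C_d):\ M_q^{1/q}=o\big(q^{d/(d-1)}\big)\quad(2\le d<\infty),\qquad\qquad (C_\infty):\ M_q^{1/q}=O(q),
\]
while $(C_1)$ is void. Condition $(C_\infty)$ says that the class is the analytic one.

\begin{thm}\label{reg}
Assume {\bf H1}, {\bf H2} and {\bf H4}, with $H$ of class $M$. Let $\omega\ge\max_{k\ge0}\omega_k$ be continuous. Let $\sigma_j$ have order $d_j\le\infty$, and let $d\ge d'$ be the two largest entries of the list $d_0=1,d_1,\dots,d_n$.

a) If $(C_d)$ holds, then
\[
\widehat U(t,s)=\widehat V(t,s)+O\big((t-s)e^{-\Omega(g/\eps)/2}\big).
\]

b) If $(C_{d'})$ holds, then for $k\ne l$
\[
\|P_l^*(t)\widehat U(t,s)P_k^*(s)\|\le e^{-\Omega(g/\eps)/2}\sup_{s'\le t'}\|\widehat U(t',s')\| .
\]
\end{thm}

Both conditions are necessary, whatever projectors one uses.

\begin{thm}\label{nec}
Let $2\le d\le\infty$ and let $M$ violate $(C_d)$. There exist a bounded generator of class $M$ on a Hilbert space of dimension $2d$, with $\sigma_0=\emptyset$, $\sigma_1=\{1\}$, $\sigma_2=\{0\}$, and a sequence $\eps\to0$ along which
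\[
\|U(1,0)\|\to\infty,\qquad \frac{\|Q_2(1)U(1,0)Q_1(0)\|}{\|U(1,0)\|}\to1,
\]
for all $\eps$-dependent operators $Q_k(t)$ that converge uniformly to $P_k(t)$. One can require in addition either of the following.

a) The orders of $\sigma_1$ and $\sigma_2$ are $1$ and $d$.

b) Both orders are $d$, and $\sup_{s\le t}\|Q_2(t)U(t,s)Q_1(s)\|\big/\sup_{s\le t}\|U(t,s)\|\to1$.
\end{thm}

\begin{cor}
Let $2\le d<\infty$. Consider the generators of Gevrey order $\theta$ which satisfy {\bf H1}, {\bf H2} and {\bf H4} with $\sigma_1,\dots,\sigma_n$ of order $d$, and let $\omega=\max_k\omega_k$. They all admit projectors $Q_k(t)\to P_k(t)$ such that $\widehat U(t,s)Q_k(s)-Q_k(t)\widehat U(t,s)\to0$ if and only if $\theta<d/(d-1)$. In that case one can achieve the error $O(e^{-\kappa/\eps^{1/\theta}})$.
\end{cor}

\noindent{\bf Remarks:}\\
i) The hypotheses of \cite{j} imply {\bf H1}, {\bf H2} and {\bf H4}, with $H$ analytic. Theorems \ref{growth} and \ref{reg} thus contain \eqref{joye}, with $\beta=1-1/d$.\\
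ii) Theorem \ref{main} makes no claim about the block $Q_0\widehat UQ_0$. Zabczyk's example shows that it can be exponentially large in $1/\eps$.\\
iii) For the solvable example of \cite[Section 1.1]{j}, formula \eqref{nu} gives $\mu^2=-ak$, in agreement with the explicit solution.\\
iv) If at most one $d_j$ exceeds $1$, part b) of Theorem \ref{reg} applies to every $C^\infty$ generator, although part a) may fail.\\
v) We do not optimize the constants $\kappa$ and $g$. See \cite{m} for explicit rates in the self-adjoint case.

\section{Preliminary Estimates}\label{pe}

We use the following results of Kato \cite{k2}; see \cite[Chapter 5, Theorems 2.3, 4.8 and 5.3]{p}. Assume {\bf H1} and {\bf H3}, and let $B\in C^1([0,1],\cL(\cB))$. There is a unique strongly continuous evolution $U_B(t,s)$ which preserves $\cD$ and satisfies, strongly on $\cD$,
\[
i\eps\partial_tU_B=(H+B)(t)U_B,\qquad -i\eps\partial_sU_B=U_B(H+B)(s).
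\]
It obeys
\begin{equation}\label{apriori}
\|U_B(t,s)\|\le Ce^{(b+C\sup\|B\|)(t-s)/\eps}.
\end{equation}
For a $C^1$ source and an initial value in $\cD$, Duhamel's formula gives the unique classical solution of the inhomogeneous equation.

Hypotheses {\bf H1}, {\bf H2} and {\bf H4} imply {\bf H3}. Indeed, in the norm $\|x\|_t=\|P_0(t)x\|+\|x-P_0(t)x\|$, the semigroup $e^{-i\tau H(t)}$ is bounded by $e^{b\tau}$ for a suitable $b$, and $\|x\|_t\le e^{C|t-s|}\|x\|_s$.

Next we record the effect of freezing a generator. Let $\cC(t)$ be a $C^1$ family of bounded operators, let $0<h\le\delta\le1$, and suppose $\|hz'-\cC z\|\le C\delta\|z\|$. For fixed $\tau>0$, Gronwall's lemma gives $\|z\|\le C_\tau\|z(u)\|$ on $[u,u+\tau h]$. Duhamel's formula then yields, for any $t_0$,
\begin{equation}\label{freeze}
\|z(u+\tau h)-e^{\tau\cC(t_0)}z(u)\|\le C_\tau(\delta+|u-t_0|)\|z(u)\| .
\end{equation}

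Finally we express $(C_d)$ in terms of $\Omega$. Note that $\Omega(r)/\log r\to\infty$ for every $M$.

\begin{lem}\label{Om}
For $2\le d<\infty$, $(C_d)$ holds if and only if $\Omega(r)/r^{1-1/d}\to\infty$ as $r\to\infty$. Condition $(C_\infty)$ holds if and only if $\liminf_{r\to\infty}\Omega(r)/r>0$.
\end{lem}

\begin{proof}
Let $\beta=1-1/d\in(0,1]$. If $M_q^{1/q}\le\eta q^{1/\beta}$ for large $q$, the choice $q=[(r/e\eta)^\beta]$ gives $\Omega(r)\ge[(r/e\eta)^\beta]$ for large $r$. Conversely, $M_q=\sup_{r>0}r^qe^{-\Omega(r)}$ by logarithmic convexity. Hence $\Omega(r)\ge Ar^\beta-C$ implies $M_q\le e^C(q/eA\beta)^{q/\beta}$.
\end{proof}

\section{Bounded and Nilpotent Generators}\label{ng}

Let $A(t)$ be a smooth family of bounded operators on a non-zero Banach space, and let $\alpha(t)=\max\Re\sigma(A(t))$. Let $B(t,\eps)$ be continuous in $t$ and uniformly bounded. We consider
\begin{equation}\label{Y}
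\eps\partial_tY(t,s)=\big(A(t)+\eps^2B(t,\eps)\big)Y(t,s),\qquad Y(s,s)=\I,
\end{equation}
and write $y(t)=Y(t,s)y(s)$.

\begin{prop}\label{bdd}
a) If $\gamma>\alpha$ is continuous, then $\|Y(t,s)\|\le Ce^{\int_s^t\gamma/\eps}$.

b) Suppose that, locally in $t$, $p_t(A(t))=0$ for a monic polynomial with smooth coefficients, whose roots lie in $\sigma(A(t))$ and have multiplicity at most $d$. Then, with $\beta=1-1/d$,
\[
\|Y(t,s)\|\le Ce^{C/\eps^\beta}e^{\int_s^t\alpha/\eps}.
\]
\end{prop}

\begin{proof}
By compactness and the evolution property, it suffices to work near a given $t_0$.

a) Choose $\alpha(t_0)<\gamma_0<\gamma(t_0)$, and then $\tau$ with $\|e^{\tau A(t_0)}\|<e^{\gamma_0\tau}$. By \eqref{freeze} with $h=\delta=\eps$, we have $\|y(u+\tau\eps)\|\le e^{\gamma_0\tau}\|y(u)\|$ for $u$ near $t_0$. Iteration gives the claim.

b) Near $t_0$ we can factor $p_t=\prod_ap_{a,t}$ according to the distinct roots of $p_{t_0}$. The factors have smooth coefficients, degrees $n_a\le d$, and roots in disjoint discs. Let $\Pi_a(t)$ be the Riesz projectors of $A(t)$ for these discs. They are smooth, their sum is $\I$, and $p_{a,t}(A)\Pi_a=0$.

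The roots $\mu_{a,1},\dots,\mu_{a,n_a}$ of $p_{a,t}$ can be chosen continuous in $t$ \cite[II, Theorem 5.2]{k1}. By \cite[Theorem 1]{pr}, a continuous root of a monic polynomial with smooth coefficients on a compact interval is absolutely continuous. Hence $w=1+\sum|\mu_{a,k}'|$ is integrable. Set
\[
y_{a,k}=(A-\mu_{a,k})\cdots(A-\mu_{a,1})\Pi_ay,\qquad y_{a,0}=\Pi_ay .
\]
Then $y_{a,n_a}=0$ and, almost everywhere,
\[
\eps y_{a,k}'=\mu_{a,k+1}y_{a,k}+y_{a,k+1}+O(\eps w\|y\|),\qquad k<n_a .
\]
Let $\delta=\eps^{1/d}$ and $\mathcal E=\sum_a\sum_{k<n_a}\delta^{-k}\|y_{a,k}\|$. We have $\|y\|\le\mathcal E\le C\delta^{1-d}\|y\|$ and
\[
\mathcal E'\le\big(\alpha/\eps+\delta/\eps+Cw\delta^{1-d}\big)\mathcal E .
\]
Since $\delta/\eps=\delta^{1-d}=\eps^{-\beta}$, Gronwall's lemma ends the proof.
\end{proof}

Now let $A=N$ with $N(t)^d=0$, $d\ge2$, and set $E=N^{d-1}$. Differentiating $NE=0$ once and $E^2=0$ twice gives
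\begin{equation}\label{ident}
NE'=-N'E,\qquad 2E'^2=-EE''-E''E .
\end{equation}
By the first identity, $E'$ preserves $\ker N$. Let
\[
\nu(t)=\max\{\Re\mu:\ \mu^d\in\sigma(E'(t)|_{\ker N(t)})\}.
\]
As the $d$-th roots of a number add up to zero, $\nu\ge0$.

\begin{prop}\label{nil}
Let $\gamma\ge0$ be continuous and $\beta=1-1/d$. The bound
\[
\|Y(t,s)\|\le C\eps^{-p}e^{\int_s^t\gamma/\eps^\beta}
\]
holds with $p=\beta$ if $\gamma>\nu$ on $[0,1]$. If it holds for some $C$ and $p$, then $\gamma\ge\nu$ on $[0,1]$.
\end{prop}

\begin{proof}
Set $\delta=\eps^{1/d}$, $h=\eps^\beta\le\delta$, and $z=(z_0,\dots,z_{d-1})$ with $z_k=\delta^{-k}N^ky$. Then $\|y\|\le\|z\|\le Ch^{-1}\|y\|$. With $z_d=0$, we have
\[
hz_k'=z_{k+1}+\delta^{d-1-k}(N^k)'z_0+O(\eps\|z\|).
\]
Therefore
\[
hz'=\cC(t)z+O(\delta\|z\|),\qquad \cC(z_0,\dots,z_{d-1})=(z_1,\dots,z_{d-1},E'z_0).
\]
Letting operators act componentwise, we have $\cC^d=E'$. Moreover $Ez=O(\delta\|z\|)$, since $Ez_0=\delta^{d-1}z_{d-1}$ and $Ez_k=0$ for $k\ge1$. We use this constraint to discard the part of the spectrum of $E'$ that does not come from $\ker N$.

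Fix $t_0$ and $\eta>0$. From now on $N,E,E',E'',\cC,\nu$ are evaluated at $t_0$ unless an argument is shown. The subspace $\mathcal K=(\ker N)^d$ is invariant under $\cC$, and $\sigma(\cC|_{\mathcal K})\subset\{\Re\mu\le\nu\}$. Define
\[
T=\sum_{k<2d}\frac{\tau^k\cC^k}{k!}-\frac12\int_0^\tau\frac{(\tau-u)^{2d-1}}{(2d-1)!}\,e^{u\cC}EE''\,du .
\]
As $EE''$ takes its values in $\mathcal K$ and $\nu\ge0$, we can fix $\tau$ so large that $\|T\|\le e^{(\nu+\eta)\tau}$. By Taylor's formula and \eqref{ident}, $e^{\tau\cC}-T=T_1E$ for a bounded operator $T_1$. Thus \eqref{freeze} and the constraint give
\begin{equation}\label{step}
\|z(u+\tau h)-Tz(u)\|\le C(\delta+|u-t_0|)\|z(u)\| .
\end{equation}
In particular $\|z(u+\tau h)\|\le e^{(\nu+2\eta)\tau}\|z(u)\|$ near $t_0$. If $\gamma>\nu$ everywhere, we take $2\eta<\gamma(t_0)-\nu(t_0)$, iterate, and use compactness. This gives $\|z(t)\|\le Ce^{\int_s^t\gamma/h}\|z(s)\|$, and so the first statement.

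For the converse we may assume $\nu=\nu(t_0)>0$ and $p\ge0$. Let $\mu$ realize the maximum defining $\nu$. Then $\mu^d$ is a boundary point of $\sigma(E'|_{\ker N})$, so there is a unit vector $x\in\ker N$ with $\|(E'-\mu^d)x\|\le\delta$. The vector $v=(x,\mu x,\dots,\mu^{d-1}x)$ satisfies
\[
Tv=e^{\tau\cC}v=e^{\mu\tau}v+O(\delta).
\]
By \eqref{ident}, $w=-E''x/(2\mu^{2d})$ satisfies $Ew=x+O(\delta)$.

Let $m=[|\log\delta|/(4\eta\tau)]$, and choose an interval $[s,t]\subset[0,1]$ of length $m\tau h$ containing $t_0$. Take the bounded initial value
\[
y(s)=\sum_{k=0}^{d-1}(\delta\mu)^kN(s)^{d-1-k}w .
\]
Then $z_k(s)=\mu^kE(s)w+O(\delta)$, so $z(s)=v+O(\delta|\log\delta|)$. Applying \eqref{step} $m$ times, we get
\[
\|z(t)-e^{m\mu\tau}v\|\le Cm\,\delta|\log\delta|\,e^{(\nu+2\eta)m\tau}\le C\delta^{1/2}|\log\delta|^2e^{\nu m\tau}.
\]
Hence $\|Y(t,s)\|\ge c\,h\,e^{\nu m\tau}$. Comparing this with the assumed bound and letting $\eps\to0$ gives $\nu-\gamma(t_0)\le4\eta d(p+1)$. Since $\eta$ is arbitrary, $\gamma(t_0)\ge\nu(t_0)$.
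\end{proof}

\section{Iterative Scheme}\label{is}

Assume {\bf H1} and {\bf H2}, with $H$ of class $M$. Finitely many systems of contours suffice in {\bf H2}. Hence there are $r,C_1>0$ with the following property. For each $t$, the contours valid at $t$ define Riesz projectors $\cP_j(A)$, and $\cP_0(A)=\I-\sum_j\cP_j(A)$, for all $A$ in the ball $\|A-H(t)\|_{\cL(\cD,\cB)}\le3r$. On this ball they are holomorphic in $A$, bounded by $C_1$ and $C_1$-Lipschitz, and they do not depend on which valid system is used. For $j\ge1$ they are also holomorphic and bounded with values in $\cL(\cB,\cD)$.

Following \cite{jp}, set $K^{-1}=0$ and, as long as $\eps\|K^{q-1}\|\le r$,
\[
H^q=H-\eps K^{q-1},\qquad P_k^q=\cP_k(H^q),\qquad K^q=i\sum_{k=0}^n(P_k^q)'P_k^q .
\]

\begin{prop}\label{scheme}
There is $g>0$ with the following property. Let $a_q=(\eps/g)^qM_q$. If $q\ge1$ and $a_{q+1}\le1$, then $K^0,\dots,K^q$ are defined and
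\[
\eps\|K^q(t)-K^{q-1}(t)\|\le2^{-q}a_{q+1}.
\]
If $M_q=q!$, this holds on a fixed complex neighbourhood of $[0,1]$, on which these operators are holomorphic.
\end{prop}

\begin{proof}
The operator $K^p(t)$ depends only on $H(t),\dots,H^{(p+1)}(t)$. We may therefore replace $H$ by a Taylor polynomial and use Cauchy estimates. Fix $t$ and set
\[
\rho=c\,m_{q+1}^{-1/(q+1)},\qquad A(\zeta)=\sum_{p\le q+1}H^{(p)}(t)\frac{(\rho\zeta)^p}{p!}.
\]
Since $m_p\le m_{q+1}^{p/(q+1)}$, a small $c$ independent of $q$ and $t$ ensures $\|A(\zeta)-H(t)\|\le r$ for $|\zeta|\le1$. Define $k^{-1}=0$ and
\[
k^p=\frac{i\eps}{\rho}\sum_{l=0}^n\big(\partial_\zeta\cP_l(A-k^{p-1})\big)\cP_l(A-k^{p-1}).
\]
Let $\|\cdot\|_p$ be the supremum over $|\zeta|\le1-(p+1)/(q+2)$, and $\vartheta=2(n+1)C_1^2(q+2)\eps/\rho$. As long as the preceding iterates are bounded by $r$, Cauchy's estimate gives
\[
\|k^0\|_0\le\vartheta,\qquad \|k^p-k^{p-1}\|_p\le\vartheta\|k^{p-1}-k^{p-2}\|_{p-1}\quad(1\le p\le q).
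\]
Since $q+2\le2e\,((q+1)!)^{1/(q+1)}$, we have $\vartheta\le C_2\,g\,a_{q+1}^{1/(q+1)}$, with $C_2$ independent of $q$, $t$ and $g$. Choose $g$ with $2C_2g\le\min(1,r)$. By induction, $\|k^p\|_p\le r$ and $\|k^p-k^{p-1}\|_p\le\vartheta^{p+1}$ for $p\le q$. Also $\vartheta^{q+1}\le2^{-q}a_{q+1}$.

A second induction on $p\le q$, carried out for all $t$ at once, shows that $K^p$ is defined and that $\eps K^p(t+\rho\zeta)$ and $k^p(\zeta)$ have the same Taylor expansion at $\zeta=0$ to order $q-p$. In particular $\eps K^p(t)=k^p(0)$, which proves the estimate. If $H$ is analytic, the same argument applies at complex points close to $[0,1]$.
\end{proof}

We choose $q^*=q^*(\eps)$ so that $a_{q^*+1}=\min_qa_q=e^{-\Omega(g/\eps)}$. Then $q^*\to\infty$ as $\eps\to0$. Set
\[
P_k^*=P_k^{q^*},\qquad R=K^{q^*}-K^{q^*-1}.
\]
By logarithmic convexity, $a_q$ is non-increasing for $q\le q^*+1$. Summing the estimates of Proposition \ref{scheme} gives $\|K^q-K^0\|\le a_2/\eps=O(\eps)$ for $q\le q^*$. Thus
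\begin{equation}\label{R}
P_k^*=P_k+O(\eps),\qquad \|R\|\le\eps^{-1}e^{-\Omega(g/\eps)} .
\end{equation}
In particular $R$ is smaller than any power of $\eps$.

\section{The Approximation}\label{ap}

Assume {\bf H3} as well, and let $V=U_{\eps R}$ be the evolution generated by
\[
H+\eps R=H^{q^*}+\eps K^{q^*}.
\]
The projector $P_k^*$ preserves $\cD$, commutes with $H^{q^*}$, and satisfies $i(P_k^*)'=[K^{q^*},P_k^*]$. It therefore maps classical solutions to classical solutions, which proves \eqref{inter}.

To estimate $V_k$, we return to the spectral subspaces of $H$, which do not depend on $\eps$. The projector $P_k$ maps $P_k^*\cB$ bijectively onto $P_k\cB$. The inverse is the restriction of
\[
\Theta_k=(\I-P_k^*+P_k)^{-1}=\I+O(\eps).
\]
For $x\in\cD$, the function $y(t)=P_k(t)V_k(t,s)x$ thus satisfies
\begin{equation}\label{red}
i\eps y'=Hy+\eps(iP_k'+P_kR)\Theta_ky .
\end{equation}

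\begin{proof}[Proof of Theorem \ref{growth}]
Let $iW'=K^0W$, $W(0)=\I$, so that $W(t)P_j(0)=P_j(t)W(t)$ \cite{k0}. Note that $K^0P_j=iP_j'P_j$. By \eqref{red}, $W^{-1}y$ solves an equation of the form \eqref{Y} on $P_j(0)\cB$, with
\[
A=-iW^{-1}HP_jW,\qquad \eps B=W^{-1}P_j\big(P_j'(\Theta_j-\I)-iR\Theta_j\big)W=O(\eps).
\]
The norms of $V_j(t,s)$ and $Y(t,s)$ are equal up to bounded factors. So a) and b) follow from Proposition \ref{bdd}.

In case c), removing the scalar factor $e^{-i\int_s^t\lambda_j/\eps}$ replaces $A$ by $N=-iW^{-1}D_jW$. Then
\[
E'=W^{-1}\big(E_j'+i[K^0,E_j]\big)W .
\]
The commutator vanishes on $\ker(H-\lambda_j)=W\ker N$, because $P_jP_j'P_j=0$. Hence $E_j'$ preserves this kernel, and $\nu=\nu_j$. Proposition \ref{nil} gives c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
For $k=0$, equation \eqref{red} gives, as $\tau\to0^+$,
\[
\|y(t+\tau)-e^{-i\tau H(t)/\eps}y(t)\|\le C\tau\|y(t)\|+o(\tau).
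\]
By {\bf H4}, the upper right derivative of $\|y\|$ is at most $(\omega_0/\eps+C)\|y\|$. So $\widehat V_0$ is uniformly bounded.

Let $\cG_k=1+\sup_{s\le t}\|\widehat V_k(t,s)\|$. By the bound just obtained, Theorem \ref{growth} and Lemma \ref{Om},
\begin{equation}\label{Gk}
\log\cG_k=o\big(\Omega(g/\eps)\big)\qquad\text{whenever $(C_{d_k})$ holds.}
\end{equation}
For $d_k=\infty$, we use here Theorem \ref{growth} a) with $\gamma=\omega+\eta$ and $\eta>0$ arbitrary. Duhamel's formula reads
\begin{equation}\label{duh}
\widehat U(t,s)-\widehat V(t,s)=i\int_s^t\widehat V(t,u)R(u)\widehat U(u,s)\,du=i\int_s^t\widehat U(t,u)R(u)\widehat V(u,s)\,du .
\end{equation}

Under $(C_d)$, \eqref{Gk} holds for all $k$. With $\cG=\sum_k\cG_k$, \eqref{R} gives $\cG\sup\|R\|\to0$. Then \eqref{duh} yields first $\sup\|\widehat U\|\le2\cG$, and next $\|\widehat U-\widehat V\|\le2(t-s)\cG^2\sup\|R\|$. This proves a).

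Under $(C_{d'})$, \eqref{Gk} holds for at least one of any two distinct indices $k,l$. Multiply \eqref{duh} by $P_l^*(t)$ on the left and by $P_k^*(s)$ on the right. Its two forms give
\[
\|P_l^*(t)\widehat U(t,s)P_k^*(s)\|\le C\min(\cG_k,\cG_l)\sup\|R\|\,\sup\|\widehat U\| ,
\]
which proves b).
\end{proof}

\section{The Gap Condition Alone}\label{gap}

We now work under the hypotheses of Theorem \ref{main}. Since $\widehat V_0$ may be exponentially large, \eqref{duh} is of no use. Instead we correct $V_j$ to an exact solution with many controlled derivatives, and show that the growth of the correction is governed by the spectrum.

Subtracting an imaginary constant from $H$, and shifting $\omega$ accordingly, changes none of $P_k^*$, $R$, $\widehat U$, $\widehat V$. We may therefore assume $b<0$ and $\omega\le0$. Then $\|U(t,s)\|\le C$, and $H(t)^{-1}$ exists and is smooth with values in $\cL(\cB,\cD)$.

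We treat two equations in parallel:
\begin{align}
i\eps v'&=Hv+f\quad\text{on }[s,1],&\cY&=\cL(\cB,\cD),&\cX&=\cL(\cB),\label{fw}\\
-i\eps v'&=vH+f\quad\text{on }[0,s],&\cY&=\cL(\cB),&\cX&=\cL(\cD,\cB).\label{bw}
\end{align}
In both cases $\cY\subset\cX$. Multiplication by $H(t)-\lambda$ on the appropriate side is an isomorphism from $\cY$ to $\cX$ whenever $\Im\lambda>\omega(t)$.

The first lemma differentiates the equation in time, as in the usual regularity theory \cite{k3}. We prescribe a high derivative of the solution at time $s$ rather than its value, so that the compatibility conditions hold automatically.

\begin{lem}\label{smooth}
There are $c_0,C_0>0$ with the following property. Let $1\le q\le c_0/\eps$, $s\in[0,1]$ and $f\in C^\infty([0,1],\cL(\cB))$. Suppose that $\|(\eps\partial_t)^pf\|\le F$ for $p\le q+2$ on the interval considered. Then \eqref{fw}, respectively \eqref{bw}, has a solution of class $C^q$ with values in $\cY$ such that
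\[
\|(\eps\partial_t)^pv(t)\|_\cY\le C_0^q\,e^{C_0|t-s|/\eps}F,\qquad p\le q .
\]
\end{lem}

\begin{proof}
Consider \eqref{fw} first. Let $m=q+1$, $H_l=(i\eps\partial_t)^lH$ and $f_p=(i\eps\partial_t)^pf$. The derivatives $v_p=(i\eps\partial_t)^pv$ of a smooth solution would satisfy
\begin{equation}\label{Ep}
v_{p+1}=Hv_p+\sum_{l=1}^p\binom plH_lv_{p-l}+f_p .
\end{equation}
Fix $\Lambda\ge1$ with $\|H^{-1}\|_{\cL(\cB,\cD)}\le\Lambda/4$. By analyticity, $\binom ml(\|H_l\|+\|H_l'\|)\le C(Cm\eps)^l$. So if $c_0$ is small,
\begin{equation}\label{small}
\sum_{l=1}^m\binom ml\Lambda^l\big(\|H_l\|+\|H_l'\|\big)\le1/\Lambda .
\end{equation}

At fixed $t$, regard \eqref{Ep} for $p<m$ as a linear system for $v_0,\dots,v_{m-1}\in\cY$, with $v_m\in\cX$ given. After multiplication by $H^{-1}$ it is a fixed point equation. Its linear part has norm at most $1/4+1/4$ for the norm $\max_p\Lambda^p\|v_p\|_\cY$. The unique solution is
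\begin{equation}\label{Tp}
v_p=T_pv_m+G_p,\qquad \|T_p\|_{\cL(\cB,\cD)}\le\Lambda^{m-p},\qquad\|G_p\|_\cY\le\Lambda^{m-p}F,
\end{equation}
with $T_p$ and $G_p$ smooth in $t$. Differentiating the fixed point equation and using \eqref{small}, we see that $\eps T_p'$ and $\eps G_p'$ obey the same bounds up to a constant factor.

Relation \eqref{Ep} for $p=m$, with $v_{m+1}=i\eps v_m'$, now becomes
\begin{equation}\label{top}
i\eps v_m'=(H+B)v_m+G,
\end{equation}
where $B=\sum_{l=1}^m\binom mlH_lT_{m-l}$ and $G=f_m+\sum_{l=1}^m\binom mlH_lG_{m-l}$. By \eqref{small}, $\|B\|\le1/\Lambda$ and $\|G\|\le2F$. We \emph{define} $v_m$ as the strong solution of \eqref{top} with $v_m(s)=0$, and $v_p$ by \eqref{Tp} for $p<m$. By \eqref{apriori}, $\|v_m(t)\|\le Ce^{C(t-s)/\eps}F$, which gives the required bounds on the $v_p$.

It remains to check that $e_p=i\eps v_p'-v_{p+1}$ vanishes. For $p<m$, $v_p$ is strongly $C^1$ with values in $\cD$. Apply $i\eps\partial_t$ to \eqref{Ep} and subtract the relation of index $p+1$. By Pascal's rule, the $e_p$ solve \eqref{Ep} for $p<m$ with $f=0$. Since $e_m=0$, uniqueness gives $e_p=0$. Thus $v=v_0$ solves \eqref{fw}. It is strongly $C^m$, hence $C^q$ in norm.

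For \eqref{bw}, replace $i\eps\partial_t$ by $-i\eps\partial_t$ and reverse all products. The linear system gives $v_p=v_mT_p+G_p$, with the same bounds. Here $T_p\in\cL(\cB,\cD)$ is obtained by solving the homogeneous system for $\cD$-valued operators, with $T_m=\I_\cD$. Equation \eqref{top} becomes
\[
-i\eps v_m'=v_m(H+B)+G\quad\text{on }\cD,
\]
where now $B\in\cL(\cD)$ and $G\in\cL(\cD,\cB)$. Put $Z=BH^{-1}$. As $\|Z\|_{\cL(\cB,\cD)}\le1/4$, the operator $\I+Z$ is invertible on $\cB$ and on $\cD$. In terms of $w=v_m(\I+Z)+GH^{-1}$, the equation is equivalent to
\[
-i\eps w'=w(H+\tilde B)+\tilde G\quad\text{on }\cD,
\]
where
\[
\tilde B=HZ-i\eps(\I+Z)^{-1}Z',\qquad \tilde G=i\eps GH^{-1}(\I+Z)^{-1}Z'-i\eps(GH^{-1})' .
\]
These are smooth with values in $\cL(\cB)$, with $\|\tilde B\|\le C$ and $\|\tilde G\|\le CF$. We take
\[
w(t)=-\frac i\eps\int_t^s\tilde G(u)U_{\tilde B}(u,t)\,du .
\]
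Then $\|v_m(t)\|_{\cL(\cB)}\le Ce^{C(s-t)/\eps}F$, and $v_m$ is strongly $C^1$ on $\cD$. So the $v_p$, $p<m$, are strongly $C^1$ on $\cB$, and we conclude as before.
\end{proof}

The second lemma is the maximum principle.

\begin{lem}\label{max}
Let $\cY\subset\cX$ be Banach spaces, with continuous inclusion. Let $\cA\in C^1([0,1],\cL(\cY,\cX))$ be such that $\xi-\cA(t)$ is invertible for all $t$ and all real $\xi$. Fix $c,C_1,\ell>0$ and set $q=[c/\eps]$. For $\eps$ small enough, there is no interval $I=[t_0-\ell,t_0+\ell]\subset[0,1]$ carrying a function $w\in C^q(I,\cY)$ with
\[
\sup_I\|w\|_\cY=\|w(t_0)\|_\cY=1,\qquad \|(\eps\partial_t)^qw\|_\cY\le e^{C_1/\eps},\qquad\|i\eps w'-\cA w\|_\cX\le\eps .
\]
\end{lem}

\begin{proof}
Suppose that $w$ exists. Let $|t-t_0|\le\ell/2$, and let $\pi$ be the Taylor polynomial of $w$ at $t$ of degree $q-1$. If $r\le\ell/2$ is small enough, depending only on $c$ and $C_1$, then
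\[
\|w(u)-\pi(u)\|\le e^{C_1/\eps}\Big(\frac{er}{q\eps}\Big)^q\le1\qquad\text{for }|u-t|\le r .
\]
So $\|\pi\|\le2$ on $[t-r,t+r]$. Bernstein's inequality for polynomials at the midpoint of an interval gives $\|w'(t)\|=\|\pi'(t)\|\le2q/r$. Thus $\tilde w(\tau)=w(t_0+\eps\tau)$ is Lipschitz with constant $C_2=2c/r$ for $|\tau|\le\tau_1=\ell/(2\eps)$. It also satisfies
\[
\|i\tilde w'-\cA(t_0)\tilde w\|_\cX\le C\eps(1+|\tau|).
\]

By scaling, we can choose $\varphi\in C_c^\infty(\mathbb R)$ so that $\chi(\tau)=\int e^{i\xi\tau}\varphi(\xi)\,d\xi$ satisfies $\int\chi=1$ and $\int|\tau\chi(\tau)|\,d\tau\le1/(2C_2)$. The kernel
\[
k(\tau)=\int e^{i\xi\tau}\varphi(\xi)\big(\xi-\cA(t_0)\big)^{-1}d\xi\ \in\cL(\cX,\cY)
\]
decreases rapidly, uniformly in $t_0$, and $-ik'-k\cA(t_0)=\chi$ on $\cY$. Integration by parts gives, in $\cY$,
\[
\int_{-\tau_1}^{\tau_1}\chi\tilde w\,d\tau=\int_{-\tau_1}^{\tau_1}k\big(i\tilde w'-\cA(t_0)\tilde w\big)d\tau-\big[ik\tilde w\big]_{-\tau_1}^{\tau_1}=O(\eps).
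\]
By the Lipschitz bound, the left side is within $1/2+O(\eps)$ of the unit vector $w(t_0)$. This is a contradiction.
\end{proof}

\begin{prop}\label{X}
There exist $\kappa>0$ and bounded operators $X_j^\pm(t)=P_j^*(t)+O(e^{-3\kappa/\eps})$, $j\ge1$, such that
\[
\widehat U(t,s)X_j^+(s)=\widehat V_j(t,s)+O(e^{-3\kappa/\eps}),\qquad X_j^-(t)\widehat U(t,s)=\widehat V_j(t,s)+O(e^{-3\kappa/\eps}).
\]
\end{prop}

\begin{proof}
By Proposition \ref{scheme}, we can fix $\kappa>0$ such that $\|R\|\le e^{-9\kappa/\eps}$ on a complex neighbourhood of $[0,1]$. By Theorem \ref{growth} a),
\begin{equation}\label{Vj}
\|\widehat V_j(t,s)\|\le e^{\kappa/\eps}.
\end{equation}
The operator $V_j$ solves
\[
i\eps\partial_tV_j=\big((H+\eps R)P_j^*\big)(t)\,V_j,\qquad -i\eps\partial_sV_j=V_j\,\big(H^{q^*}P_j^*+\eps P_j^*K^{q^*}\big)(s).
\]
The coefficients are holomorphic and uniformly bounded. So $V_j$ extends holomorphically in each variable. On discs of a small fixed radius $r$, its norm increases by a factor $e^{\kappa/\eps}$ at most.

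Let $\phi(t)=\int_0^t\omega$, which is non-increasing. Fix $s$ and put $f(t)=-\eps R(t)V_j(t,s)$. Cauchy's estimate gives
\begin{equation}\label{f}
\|(\eps\partial_t)^pf(t)\|\le e^{(-7\kappa+\phi(t)-\phi(s))/\eps},\qquad t\ge s,\quad p\le r/\eps .
\end{equation}
Take $q=[c/\eps]$, with $c<\min(c_0,r)$ so small that $C_0^q\le e^{\kappa/\eps}$. Lemma \ref{smooth} provides a solution $v$ of \eqref{fw} with
\begin{equation}\label{v}
\|(\eps\partial_t)^pv(t)\|_\cY\le e^{(-6\kappa+C_0(t-s))/\eps},\qquad p\le q .
\end{equation}
Since $V_j(\cdot,s)+v$ solves the homogeneous equation,
\[
U(t,s)X_j^+(s)=V_j(t,s)+v(t),\qquad\text{where } X_j^+(s)=P_j^*(s)+v(s).
\]

We now improve \eqref{v}. Let $C_3=C_0+\sup|\omega|$, and choose $0<\ell<1/4$ with $2\ell C_3\le\kappa$. By Weierstrass' theorem there is a real polynomial $\psi$ with $\psi(0)=0$ and $\psi'>\omega$ on $[0,1]$, such that
\[
\psi-\phi\le\kappa\ \text{ on }[0,1-2\ell],\qquad \psi-\phi\ge C_3\ \text{ on }[1-\ell,1].
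\]
It does not depend on $s$ or $\eps$. Set $w=e^{(\phi(s)-\psi)/\eps}v$. By \eqref{f},
\[
\|i\eps w'-(H-i\psi')w\|_\cX\le e^{-7\kappa/\eps}.
\]
By \eqref{v}, Leibniz' rule and Cauchy's estimate for $e^{-\psi/\eps}$, we have $\|(\eps\partial_t)^qw\|_\cY\le e^{C/\eps}$. Also by \eqref{v},
\begin{equation}\label{w}
\|w(t)\|_\cY\le e^{-5\kappa/\eps}
\end{equation}
if $t\le s+\ell$ or $t\ge1-\ell$.

If \eqref{w} failed somewhere on $[s,1]$, the maximum of $\|w\|_\cY$ would be attained at some $t_0\in(s+\ell,1-\ell)$. Then $w/\|w(t_0)\|_\cY$ would contradict Lemma \ref{max} with $\cA=H-i\psi'$, which applies because $\psi'>\omega$. So \eqref{w} holds on $[s,1]$, and
\[
\|v(t)\|\le e^{(-4\kappa+\phi(t)-\phi(s))/\eps}\qquad\text{for } s\le t\le t_1=\max(s,1-2\ell).
\]
If $t_1=s$, this bound comes directly from \eqref{v}. For $t>t_1$, we apply Duhamel's formula from $t_1$, with $\|U\|\le C$ and \eqref{f}. As $\phi(t_1)-\phi(t)\le\kappa$, we obtain
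\[
\|v(t)\|\le Ce^{(-3\kappa+\phi(t)-\phi(s))/\eps}\qquad\text{on }[s,1].
\]
This is the first claim.

For the second, fix $t$ and put $f(s)=-\eps V_j(t,s)R(s)$. Let $v$ be the solution of \eqref{bw} on $[0,t]$ given by Lemma \ref{smooth}. For $x\in\cD$, the vector $(V_j(t,u)+v(u))U(u,s)x$ does not depend on $u\in[s,t]$. Hence
\[
X_j^-(t)U(t,s)=V_j(t,s)+v(s),\qquad\text{where } X_j^-(t)=P_j^*(t)+v(t).
\]
In the variable $1-s$, equation \eqref{bw} takes the form \eqref{fw}, with $H$ acting by right multiplication. The estimate of $v$ is then the same as above, with the spaces $\cY,\cX$ of \eqref{bw}.
\end{proof}

\subsection{End of the Proof of Theorem \ref{main}}

With sums over $j\ge1$, set
\[
P^*=\sum P_j^*,\qquad X^+=\sum X_j^+P_j^*,\qquad X^-=\sum P_j^*X_j^- .
\]
Then $X^-X^+=P^*+O(e^{-3\kappa/\eps})$ is invertible on $P^*\cB$. Let $\Xi$ be its inverse there, extended by zero on $P_0^*\cB$. Define
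\[
Q_j=X^+P_j^*\,\Xi\,X^-,\qquad Q_0=\I-\sum_{j\ge1}Q_j .
\]
We have $Q_jQ_l=\delta_{jl}Q_j$ and $Q_j=P_j^*+O(e^{-3\kappa/\eps})$. By Proposition \ref{X},
\begin{align*}
\widehat U(t,s)Q_j(s)&=\big(\widehat V_j(t,s)+O(e^{-3\kappa/\eps})\big)\,(P_j^*\Xi X^-)(s),\\
Q_j(t)\widehat U(t,s)&=(X^+P_j^*\Xi)(t)\,\Big(\sum_{l\ge1}\widehat V_l(t,s)+O(e^{-3\kappa/\eps})\Big).
\end{align*}
The factors $P_j^*\Xi X^-$ and $X^+P_j^*\Xi$ equal $P_j^*+O(e^{-3\kappa/\eps})$. By \eqref{inter} and \eqref{Vj}, both right sides are $\widehat V_j(t,s)+O(e^{-2\kappa/\eps})$.

In particular $\widehat U(t,s)Q_k(s)-Q_k(t)\widehat U(t,s)=O(e^{-2\kappa/\eps})$ for $k\ge1$, and by summation also for $k=0$. Multiplying on the left by $Q_l(t)$ gives \eqref{trans}.\qed

\section{Necessity of the Regularity Conditions}\label{opt}

We prove Theorem \ref{nec} by means of the model of Section \ref{model}. We first find $A\ge1$ and a sequence $\eps\to0$ along which
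\begin{equation}\label{seq}
h\to0,\qquad h\,\Omega\big(1/(A\eps)\big)\le1/16 .
\end{equation}
If $d<\infty$, then $h=\eps^{1-1/d}$, and $\liminf\Omega(r)/r^{1-1/d}<\infty$ by Lemma \ref{Om}. So \eqref{seq} holds along a sequence once $A$ is large.

If $d=\infty$, Lemma \ref{Om} gives $\eps_k\to0$ with $\eta_k=\eps_k\Omega(1/\eps_k)\to0$. Choose strictly increasing integers $n_k\ge\max(2,\log_2(1/\eps_k))$ and set
\[
\cH=\bigoplus_k\mathbb C^{n_k},\qquad J=\bigoplus_k2\sqrt{\eta_k}\,J_{n_k},\qquad L=\bigoplus_k2\sqrt{\eta_k}\,L_{n_k}.
\]
Then $L^2=0$, and $\sigma(J)=\{0\}$ because $\|J^p\|^{1/p}\to0$. Formulas \eqref{JL} to \eqref{amp} remain valid with $\delta=\max_k2\sqrt{\eta_k}\,\eps^{1/n_k}$ and $h=\eps/\delta$. For $\eps=\eps_k$ we have $\delta\ge\sqrt{\eta_k}$, so $h\,\Omega(1/\eps)\le\sqrt{\eta_k}$. Thus \eqref{seq} holds with $A=1$, for large $k$.

Let $\mathcal F$ be the Banach space of smooth functions on $[0,1]$ with finite norm $\sup_q\|f^{(q)}\|_\infty/(A^qM_q)$. The function $e^{it/\eps}$ has norm $e^{\Omega(1/(A\eps))}\le e^{1/(16h)}$, whereas
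\[
I_\eps(e^{it/\eps})=\int_0^1e^{t(1-t)/h}dt\ge\tfrac12e^{3/(16h)} .
\]
So the functionals $I_\eps$ are not uniformly bounded on $\mathcal F$. By the Banach--Steinhaus theorem, there is $f\in\mathcal F$ with $|I_\eps(f)|\to\infty$ along a subsequence. For this $f$ the generator \eqref{Hmodel} is of class $M$, since its other ingredients are polynomials.

Write $U=U_{\rm d}+U_{\rm o}$, where $U_{\rm d}$ is block diagonal and $U_{\rm o}$ is the lower left block. The projectors $P_1$ and $P_2$ are lower triangular, with diagonals $(\I,0)$ and $(0,\I)$. Hence $P_2(t)U_{\rm o}(t,s)P_1(s)=U_{\rm o}(t,s)$. If $Q_k\to P_k$ uniformly, it follows that
\begin{equation}\label{full}
Q_2(t)U(t,s)Q_1(s)=U(t,s)+o(\|U(t,s)\|)+O(\|U_{\rm d}(t,s)\|).
\end{equation}

For a), take $\phi_1=0$ and $\phi_2=-t(1-t)$. Then $\sigma_1$ has order $1$ and $\sigma_2$ has order $d$. As $\phi_1(1)=\phi_2(1)=0$, \eqref{zmodel} gives $\|U_{\rm d}(1,0)\|=1$. By \eqref{amp}, $\|U(1,0)\|\ge|I_\eps(f)|/\eps\to\infty$. The claim follows from \eqref{full}.

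For b), take $\phi_1=t-t^2/2$ and $\phi_2=t^2/2$. Both orders are $d$, and both functions take their values in $[0,1/2]$. By \eqref{JL}, \eqref{zmodel} and \eqref{amp},
\[
\sup_{s\le t}\|U_{\rm d}(t,s)\|\le C\eps^{-1}e^{1/(2h)},\qquad \|U(1,0)\|\ge c\,\eps^{-1}e^{1/(2h)}|I_\eps(f)| .
\]
Thus $\sup\|U_{\rm d}\|=o(\|U(1,0)\|)$. We conclude by applying \eqref{full} at $(1,0)$ and by taking suprema in it.\qed

\begin{thebibliography}{99}

\bibitem{as} W.~K. Abou Salem, On the quasi-static evolution of nonequilibrium steady states, \emph{Ann. Henri Poincar\'e} {\bf 8} (2007), 569--596.

\bibitem{afgg} J.~E. Avron, M. Fraas, G.~M. Graf, P. Grech, Adiabatic theorems for generators of contracting evolutions, \emph{Commun. Math. Phys.} {\bf 314} (2012), 163--191.

\bibitem{br} M.~D. Bronshtein, The Cauchy problem for hyperbolic operators with characteristics of variable multiplicity, \emph{Trudy Moskov. Mat. Obshch.} {\bf 41} (1980), 83--99.

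\bibitem{cjs} F. Colombini, E. Jannelli, S. Spagnolo, Well-posedness in the Gevrey classes of the Cauchy problem for a nonstrictly hyperbolic equation with coefficients depending on time, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 10} (1983), 291--312.

\bibitem{hrh} J. H\"oller, N. Read, J.~G.~E. Harris, Non-Hermitian adiabatic transport in spaces of exceptional points, \emph{Phys. Rev. A} {\bf 102} (2020), 032216; arXiv:1809.07175.

\bibitem{j} A. Joye, General adiabatic evolution with a gap condition, \emph{Commun. Math. Phys.} {\bf 275} (2007), 139--162; arXiv:math-ph/0608059.

\bibitem{jp} A. Joye, C.-E. Pfister, Superadiabatic evolution and adiabatic transition probability between two nondegenerate levels isolated in the spectrum, \emph{J. Math. Phys.} {\bf 34} (1993), 454--479.

\bibitem{k0} T. Kato, On the adiabatic theorem of quantum mechanics, \emph{J. Phys. Soc. Japan} {\bf 5} (1950), 435--439.

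\bibitem{k2} T. Kato, Linear evolution equations of ``hyperbolic'' type, \emph{J. Fac. Sci. Univ. Tokyo Sect. I} {\bf 17} (1970), 241--258.

\bibitem{k1} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{k3} T. Kato, \emph{Abstract Differential Equations and Nonlinear Mixed Problems}, Lezioni Fermiane, Scuola Normale Superiore, Pisa, 1985.

\bibitem{m} A. Martinez, Precise exponential estimates in adiabatic theory, \emph{J. Math. Phys.} {\bf 35} (1994), 3889--3915.

\bibitem{n} G. Nenciu, Linear adiabatic theory. Exponential estimates, \emph{Commun. Math. Phys.} {\bf 152} (1993), 479--496.

\bibitem{nr} G. Nenciu, G. Rasche, On the adiabatic theorem for nonself-adjoint Hamiltonians, \emph{J. Phys. A} {\bf 25} (1992), 5741--5751.

\bibitem{pr} A. Parusi\'nski, A. Rainer, Optimal Sobolev regularity of roots of polynomials, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 51} (2018), 1343--1387; arXiv:1506.01512.

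\bibitem{p} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{sch} J. Schmid, Adiabatic theorems for general linear operators with time-independent domains, \emph{Rev. Math. Phys.} {\bf 31} (2019), 1950014; arXiv:1804.11213.

\bibitem{sl} M. Slemrod, Asymptotic behavior of $C_0$ semi-groups as determined by the spectrum of the generator, \emph{Indiana Univ. Math. J.} {\bf 25} (1976), 783--792.

\bibitem{w} W. Wasow, \emph{Asymptotic Expansions for Ordinary Differential Equations}, Interscience, 1965.

\bibitem{ww} L. Weis, V. Wrobel, Asymptotic behavior of $C_0$-semigroups in Banach spaces, \emph{Proc. Amer. Math. Soc.} {\bf 124} (1996), 3663--3671.

\bibitem{z} J. Zabczyk, A note on $C_0$-semigroups, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} {\bf 23} (1975), 895--898.

\end{thebibliography}

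\end{document}
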